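# A short proof of the intermediate field representation and Borel–Le Roy summability for positive matrix and tensor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lionni and Rivasseau that matrix and tensor models with a positive interaction of degree $2k$ are Borel–Le Roy summable of order $k-1$ and have a Hermitian intermediate field representation. Summability follows from one rescaling of the field. The representation is the Gaussian integral of a Fourier inversion formula that does not involve the coupling. The proof gives larger domains, covers every nonnegative invariant, and corrects the integration contours. A supplement proves summability of the matrix free energy uniformly in $N$, without a forest expansion.

## 1. Introduction

### The models

Let $E=(\mathbb C^N)^{\otimes D}$ and $n=N^D$. On a Hermitian space of dimension $d$, we write $dx$ for Lebesgue measure divided by $\pi^d$, and $x\cdot y=\operatorname{Re}\langle x,y\rangle$. Inner products are antilinear in the first argument.

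A *bubble* is a connected bipartite graph in which each vertex meets one edge of each of $D$ colours. Putting $T\in E$ on the white vertices and $\bar T$ on the black ones, and contracting along the edges, gives a polynomial $V(T)$. Let $2k\ge4$ be the number of vertices, put $m=k-1$, and assume $V\ge0$. For a fixed real $s$, set
$$Z=\int_E e^{-\|T\|^2-zV(T)}\,dT,\qquad z=\lambda N^{-s},\qquad g=z^{1/(2k)} .$$

A bubble is *positive* [1] if it consists of two mirror-image halves glued along corresponding edges. Then $V$ is the squared norm of the tensor defined by one half. We call a positive bubble *balanced* if the numbers of white and black vertices in a half differ by at most one. The *matrix model* is the balanced case $D=2$, $V=\operatorname{Tr}(TT^\dagger)^k$, $s=m$. Its free energy is $F=N^{-2}\log Z$.

On the Riemann surface of the logarithm, let
$$S=\{|\arg\lambda|<k\pi/2\},\qquad D_\rho=\{|\arg\lambda|<m\pi/2,\ \operatorname{Re}\lambda^{-1/m}>1/\rho\}.$$
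Thus $D_\rho\subset S\cap\{|\lambda|<\rho^m\}$. Write $R^qf=f-\sum_{j<q}f_j\lambda^j$ for the Taylor remainder at the origin. We call $f$ *summable* on a domain if it is analytic there and, for some constant $M$,
$$|R^qf|\le M^q\,q!^m\,|\lambda|^q\qquad(q\ge1).$$
After changing $M$, one may replace $q!^m$ by $\Gamma(mq)$ or $q^{mq}$. On $D_\rho$ this is Borel–Le Roy summability of order $m$ in the sense of [1, Theorem 1]. It is the hypothesis under which the Nevanlinna–Sokal theorem [7] recovers $f$ from its series.

A *Hermitian intermediate field (HIF) representation* is a formula
$$Z=\int d\nu(\xi)\,\det\bigl(1-ig\,\mathbf C\,\mathbb H(\xi)\bigr)^{-1}\tag{1}$$
with the following ingredients.

- The matrix $\mathbb H$ is Hermitian, and its blocks are constant or linear in the real coordinates of $\xi$.
- The matrix $\mathbf C$ is a direct sum of identity blocks and blocks $X=\begin{pmatrix}0&-i\\-i&0\end{pmatrix}$.
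- The weight $d\nu$ is a product of Gaussians $e^{-\|\sigma\|^2}d\sigma$ and pairs $e^{-2i\alpha\cdot\beta}d\alpha\,d\beta$, which have covariance $X$.

Multiplying each pair by $e^{-\eta(\alpha\cdot\alpha+\beta\cdot\beta)}$ gives a finite measure $d\nu_\eta$, and we define $\int d\nu=\lim_{\eta\downarrow0}\int d\nu_\eta$. For integrands analytic and bounded in a strip, Cauchy's theorem identifies this limit with the contour integral of [1].

### Previous results

The main theorem of Lionni and Rivasseau [1, Theorems 3–6] states that, for a positive bubble, $Z$ is summable and has a convergent HIF representation on $D_\rho$, where
$$\rho=\rho_0N^{-(2kt-s)/m}.\tag{2}$$
Here $\rho_0>0$ is independent of $N$, and $t$ is an explicit exponent such that each intermediate field has at most $N^{2t}$ components. For the matrix model, $\rho=\rho_0N^{-1-2/m}$, the free energy is also summable, and the integrand is the $(-N)$-th power of a determinant of size $(k+1)N$.

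Their proof follows their treatment of the scalar case [2]. It iterates formal Hubbard–Stratonovich transformations and integrates out half of the new fields. It then estimates resolvents and Taylor remainders in the resulting integral, and identifies that integral with $Z$ by uniqueness of Borel sums. For tensors beyond quartic order I know of no later proof; see also the recent account in [5].

For matrices, Krajewski, Rivasseau and Sazonov [3] proved analyticity of $F$ in an $N$-independent sector of opening less than $2\pi$. Rivasseau [4] treats summability of the cumulants uniformly in $N$. These works use a Fuss–Catalan change of variables, holomorphic functional calculus and a forest expansion. They do not give (1).

### Results

**Theorem 1.** *Let $V\ge0$ be the invariant of a bubble.*

*(a) $Z$ is summable on all of $S$.*

*(b) Let $c_k=\frac13(k+1)^{-2k-1}$. On $S\cap\{|z|<c_kn^{-k}\}$, we have $|Z-1|<\frac12$, and $\log Z$ is summable.*

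*(c) $Z$ has an HIF representation for $|\arg\lambda|<m\pi/2$. It converges absolutely on the contours (9) below. For a balanced bubble it holds on all of $S$, with the matrices and Gaussian weight of [1]. For the matrix model, $\mathbf C\mathbb H$ is a matrix of size $(k+1)N$ tensored with $1_N$.*

For the matrix model, the domain in (b) is $S\cap\{|\lambda|<c_kN^{-m-2}\}$. It contains $D_\rho$ with $\rho=c_k^{1/m}N^{-1-2/m}$. So Theorem 1 contains Theorems 3–6 of [1], with one necessary correction: for $k\ge4$ the heights of our contours depend on the fields. On the constant-height contours of [1], the integral already diverges for $k=4$ (see the end of Section 4).

The proof also supplies two points not treated in [1]. It shows that $Z\ne0$, which is needed to define $F$. It also covers unbalanced halves, such as one white vertex joined to three black ones, where the alternating construction of [1] cannot be carried out.

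Sections 2–4 are the whole proof. They use no resolvent estimates, no perturbation theory in the intermediate fields, and no uniqueness theorem. Section 5 is a supplement, not needed for Theorem 1. It gives an elementary proof of the uniformity conjectured in [1] for matrices, in a wider sector than [3].

**Theorem 2.** *For the matrix model there are $\delta,C>0$, depending only on $k$, such that $F$ is analytic on $S\cap\{|\lambda|<\delta\}$ and satisfies $|R^qF|\le(Cq^m|\lambda|)^q$ there for all $N,q\ge1$.*

Complex rescaling of the field is classical; see [2, 6] for related uses. Reading an oscillatory Gaussian pair as a Lagrange multiplier is physics folklore. The successive contractions and the block matrix of the balanced case come from [1]. Section 5 uses the orthogonal polynomial method [8] and Freud's equation [9].

## 2. Summability: proof of (a) and (b)

By Cauchy–Schwarz, any contraction of two tensors has norm at most the product of their norms. Hence $0\le V\le\|T\|^{2k}$. This section uses only this bound and the homogeneity of $V$.

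For $z\in S$, consider
$$Z(z)=a^n\int_E e^{-a\|T\|^2-za^kV(T)}\,dT,\qquad |\arg a|<\tfrac\pi2,\quad|\arg z+k\arg a|\le\tfrac\pi2 .\tag{3}$$
The allowed values of $a$ form a sector with $a_z=e^{-i\arg z/(k+1)}$ in its interior. The right side is continuous on this sector and holomorphic inside it. Rescaling $T$ shows that it is constant on rays, so it is independent of $a$. Holding $a$ locally fixed shows that it is holomorphic in $z$, and $a=1$ gives the original integral. Thus (3) continues $Z$ to $S$.

Take $a=a_z$, so that $\operatorname{Re}a\ge\sin\frac{\pi}{2k+2}\ge\frac1{k+1}$. Differentiating in $z$ at fixed $a$ gives
$$|Z^{(q)}(z)|\le\int_E\|T\|^{2kq}e^{-\|T\|^2/(k+1)}\,dT=(k+1)^{n+kq}\,(n)_{kq},\tag{4}$$
where $(n)_j=n(n+1)\cdots(n+j-1)$. As $z\to0$ along a ray,
$$Z^{(q)}(z)\to a^{n+kq}\int_E(-V)^qe^{-a\|T\|^2}dT .$$
This limit is again independent of $a$. We denote it by $Z^{(q)}(0)$. Taking $a=1$ shows that $|Z^{(q)}(0)|\le(n)_{kq}$.

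**Proof of (a).** We have $(n)_{kq}\le2^{n+kq}(kq)!\le2^{n+kq}k^{kq}q!^k$. So (4) gives $|Z^{(q)}|/q!\le M^qq!^m$ on $S$ for $q\ge1$, with $M=M(n,k)$. Taylor's formula on the segment $[0,z]$ proves (a). ∎

**Proof of (b).** Put $\Lambda=(k+1)^{2k+1}n^k$. For $q\le n$ we have $(n)_{kq}\le((k+1)n)^{kq}$. Hence $|Z^{(q)}(0)|\le\Lambda^q$ for $q<n$, and (4) gives $|Z^{(n)}|\le\Lambda^n$ on $S$. Taylor's formula at order $n$ yields
$$|Z-1|\le e^{\Lambda|z|}-1<\tfrac12\qquad\text{if }\Lambda|z|<\tfrac13 .$$

At such a point, $Z(z+h)/Z(z)=1+\sum_{q\ge1}u_qh^q$ with $|u_q|\le(2M)^qq!^m$. The coefficient of $h^q$ in the logarithm is the sum of $\pm\frac1j u_{q_1}\cdots u_{q_j}$ over the $2^{q-1}$ compositions $q=q_1+\dots+q_j$. Since $q_1!\cdots q_j!\le q!$, we get $|(\log Z)^{(q)}|/q!\le(4M)^qq!^m$. Taylor's formula proves (b). ∎

## 3. The representation

### The fields

List vertices of the bubble, alternately white and black, starting with a white one. If the bubble is balanced, list the vertices of one half, exchanging the halves if necessary. Otherwise list all $2k$ vertices. Consecutive vertices need not be adjacent.

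Let $v_i\in W_i$ be the contraction of the first $i$ vertices. The space $W_i$ has one index for each edge leaving these vertices, and $v_0=1\in W_0=\mathbb C$.

Attaching vertex $2j-1$ to a tensor $\beta\in W_{2j-2}$ gives a tensor $B_j(\beta)T\in W_{2j-1}$. Attaching vertex $2j$ as well gives $L_j\beta\in W_{2j}$, where $L_j$ depends on $T$. Thus $v_{2j}=L_jv_{2j-2}$. Moving the last factor $\bar T$ to the other side of an inner product gives
$$\langle\alpha,L_j\beta\rangle=\langle A_j(\alpha)T,\;B_j(\beta)T\rangle\qquad(\alpha\in W_{2j}),\tag{5}$$
where $A_j(\alpha)T$ is a contraction of $\alpha$ with $T$. The operators $A_j(\alpha),B_j(\beta):E\to W_{2j-1}$ are linear in their arguments, and
$$\|A_j(\alpha)\|\le\|\alpha\|,\qquad\|B_j(\beta)\|\le\|\beta\|.\tag{6}$$

Define $p$, $\alpha_{p+1}$ and $b$ by the following table.

| Case | $k$ | $V$ | $\alpha_{p+1}$ | $b$ |
|---|---|---|---|---|
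| I: balanced, $k$ odd | $2p+1$ | $\lVert B_{p+1}(v_{2p})T\rVert^2$ | $0$ | $1$ |
| II: balanced, $k$ even | $2p+2$ | $\lVert L_{p+1}v_{2p}\rVert^2$ | a field $\sigma\in W_k$ | $1$ |
| III: otherwise | $p+1$ | $L_{p+1}v_{2p}$ | $\frac12\in W_{2k}=\mathbb C$ | $-i$ |

The fields $\xi$ are the pairs $\alpha_j,\beta_j\in W_{2j}$ for $1\le j\le p$, together with $\sigma$ in case II. Put $\beta_0=1$, $A_j=A_j(\alpha_j)$ and $B_j=B_j(\beta_{j-1})$. Define an operator on $E$ by
$$K(\xi)=\begin{cases}-i\sum_{j=1}^{p}(A_j^\dagger B_j+B_j^\dagger A_j)+B_{p+1}^\dagger B_{p+1}&\text{in case I},\\[2pt] -i\sum_{j=1}^{p+1}(A_j^\dagger B_j+B_j^\dagger A_j)&\text{in cases II and III}.\end{cases}$$
Its Hermitian part $\operatorname{Re}K$ is nonnegative.

### Fourier inversion

**Lemma.** *The function $J_\eta(T)=\int d\nu_\eta\,e^{-\langle T,KT\rangle}$ satisfies $|J_\eta|\le1$ and tends to $e^{-bV(T)}$ as $\eta\downarrow0$.*

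*Proof.* By (5), the integral over $\alpha_j$, for $j\le p$, is
$$\int e^{-\eta\|\alpha_j\|^2-2i\alpha_j\cdot(\beta_j-L_j\beta_{j-1})}\,d\alpha_j=\eta^{-\dim W_{2j}}\,e^{-\|\beta_j-L_j\beta_{j-1}\|^2/\eta}.$$
This is a probability density in $\beta_j$. In case II, integrate over $\sigma$ as well. We obtain
$$J_\eta=\mathbb E\Bigl[e^{-\eta\sum_{j=1}^p\|\beta_j\|^2}\varphi(\beta_p)\Bigr],\qquad\beta_j=L_j\beta_{j-1}+\sqrt\eta\,\zeta_j,$$
where the $\zeta_j$ are independent standard complex Gaussian vectors. In the three cases, $\varphi(\beta)$ is respectively
$$e^{-\|B_{p+1}(\beta)T\|^2},\qquad e^{-\|L_{p+1}\beta\|^2},\qquad e^{i\operatorname{Re}L_{p+1}\beta}.$$
Hence $|J_\eta|\le1$. As $\eta\downarrow0$ we have $\beta_j\to v_{2j}$, so $J_\eta\to\varphi(v_{2p})=e^{-bV}$. ∎

For $\operatorname{Re}a>0$, Gaussian integration gives
$$\det(1+K/a)^{-1}=a^n\int_E e^{-a\|T\|^2-\langle T,KT\rangle}dT .$$
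Integrate against $d\nu_\eta$. Fubini's theorem applies because $\operatorname{Re}K\ge0$. The lemma and dominated convergence give
$$\int d\nu\,\det(1+K/a)^{-1}=a^n\int_E e^{-a\|T\|^2-bV(T)}\,dT .\tag{7}$$

Let $\omega=1$ in cases I and II, and $\omega=e^{i\pi/(2k)}$ in case III. Take $a=1/(\omega g^2)$, so that $za^k=b$, with argument $0$ or $-\pi/2$. The condition $\operatorname{Re}a>0$ holds on $S$ in cases I and II, and for $|\arg\lambda|<m\pi/2$ in case III. Comparing (7) with (3) gives
$$Z=\int d\nu\,\det(1+\omega g^2K)^{-1}.\tag{8}$$

### The block form

Let $Y$ be the block column $(B_1,A_1,B_2,A_2,\dots)$, ending with $B_{p+1}$ in case I and with $A_{p+1}$ otherwise. Then $K=Y^\dagger\mathbf C_1Y$, where $\mathbf C_1$ has a block $X$ for each pair $(B_j,A_j)$ and, in case I, a final identity block.

Next write $\omega=w^{\mathsf T}\mathbf C_0w$ with $w$ real. In cases I and II take $\mathbf C_0=w=1$. In case III take
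$$\mathbf C_0=1\oplus X,\qquad w=\bigl(\sqrt{\operatorname{Re}\omega},\ 1,\ -\tfrac12\operatorname{Im}\omega\bigr)^{\mathsf T}.$$
Set
$$\mathbf C=(\mathbf C_0\otimes1_E)\oplus\mathbf C_1,\qquad\mathbb H=\begin{pmatrix}0&w\otimes Y^\dagger\\ w^{\mathsf T}\otimes Y&0\end{pmatrix}.$$
The matrix $\mathbf C_0ww^{\mathsf T}$ has rank one and trace $\omega$. The Schur complement formula therefore gives
$$\det(1-ig\mathbf C\mathbb H)=\det\bigl(1+g^2\,\mathbf C_0ww^{\mathsf T}\otimes K\bigr)=\det(1+\omega g^2K).$$
So (8) is an HIF representation.

In cases I and II these are the matrices of [1], up to the order of the blocks and conjugation of the fields; our list is the reverse of theirs. If every block of $Y$ acts as the identity on the same $\Theta$ colours, the determinant is an $N^\Theta$-th power, as in [1]. For $N\ge2$, padding $\mathbb H$ with zeros makes its size a power of $N$, if desired.

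For the matrix model, list consecutive vertices of the cycle. Then $v_{2j}=(TT^\dagger)^j$, $A_j(\alpha)T=\alpha T$ and $B_j(\beta)T=\beta T$. Thus $Y$ is the column of $k$ blocks $(1,\alpha_1,\beta_1,\alpha_2,\dots)$, each of size $N$, tensored with $1_N$. This gives the size $(k+1)N$ and the exponent $-N$.

## 4. Absolutely convergent contours

It remains to write (8) as an absolutely convergent integral. Extend $K$ and the weights holomorphically in the real coordinates of the fields. Replace $\xi$ by $\xi+i\xi'$, where for $1\le j\le p$
$$\alpha_j'=-\epsilon\,\frac{\tanh\beta_j}{[\beta_{j-1}]},\qquad\beta_j'=-\epsilon\,\frac{\tanh\alpha_j}{[\alpha_{j+1}]},\qquad[x]=\sqrt{1+\|x\|^2}.\tag{9}$$
Here $\tanh$ acts on each real coordinate, and $\sigma$ is not shifted. Let $d=\max_{0\le j\le p}\dim W_{2j}$, and choose
$$0<\epsilon\le\min\Bigl(1,\frac{\operatorname{Re}a}{8kd}\Bigr).$$

For a balanced bubble, on the domain given by (2), we have $\operatorname{Re}a\ge|g|^{-2}/k\ge\rho_0^{-m/k}d/k$. So if $\rho_0^{m/k}\le1/(8k^2)$, the choice $\epsilon=1$ works throughout that domain, for every $N$.

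**The determinant stays away from zero.** Put $\kappa=2\epsilon\sqrt d$. By (9),
$$\|\alpha_j'\|\,\|\beta_{j-1}\|\le\kappa,\qquad\|\beta_j'\|\,\|\alpha_{j+1}\|\le\kappa,\qquad\|\beta_j'\|\le\kappa.\tag{10}$$
The shift replaces $A_j$ and $A_j^\dagger$ by $A_j+iA_j'$ and $A_j^\dagger+iA_j'^\dagger$, where $A_j'=A_j(\alpha_j')$, and similarly for $B_j$. After the shift, the Hermitian part of a term $-i(A^\dagger B+B^\dagger A)$ is
$$A'^\dagger B+B^\dagger A'+A^\dagger B'+B'^\dagger A,$$
and that of a term $B^\dagger B$ is $B^\dagger B-B'^\dagger B'$. By (6), (10) and $p\le k-1$,
$$\operatorname{Re}(a+K)\ge\operatorname{Re}a-4p\kappa-\kappa^2\ge\operatorname{Re}a-(8k-4)d\epsilon\ge\frac{\operatorname{Re}a}{2k}.$$
The same lower bound holds for the real part of every eigenvalue of $a+K$, and it holds on every surface $\xi+i\tau\xi'$ with $0\le\tau\le1$. Hence $\det(1+K/a)^{-1}$ is holomorphic near these surfaces and uniformly bounded on them.

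**The weight is integrable.** At $\tau=1$, the product of the factors $e^{-2i\alpha_j\cdot\beta_j}$ has modulus
$$\prod_{j=1}^p\exp\Bigl(-2\epsilon\,\frac{\beta_j\cdot\tanh\beta_j}{[\beta_{j-1}]}-2\epsilon\,\frac{\alpha_j\cdot\tanh\alpha_j}{[\alpha_{j+1}]}\Bigr).$$
Use $x\tanh x\ge|x|-1$ and integrate in the order $\beta_p,\dots,\beta_1$, then $\alpha_1,\dots,\alpha_p$, then $\sigma$ if present. Each integration produces at most polynomial growth in the next variable, whose own exponential factor absorbs it. The Jacobian is bounded because $\xi'$ has bounded derivatives. So the contour integral converges absolutely.

**Its value is $Z$.** For $\eta>0$, the form $d\nu_\eta\det(1+K/a)^{-1}$ is holomorphic of top degree, hence closed. It has Gaussian decay uniformly in $\tau$, because $\xi'$ is bounded. By Stokes' theorem, its integrals at $\tau=0$ and $\tau=1$ agree. Now let $\eta\downarrow0$. The first integral tends to $Z$ by (8), and the second tends to the contour integral by dominated convergence. This completes the proof of Theorem 1. ∎

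**Remark (the contours of [1]).** In [1], each real coordinate of $(\alpha\pm\beta)/\sqrt2$ runs over the curve $x\mp i\epsilon\tanh x$. For positive bubbles with $k\le3$, these contours satisfy (10) and have integrable weight, so the proof above applies to them unchanged.

For the matrix model with $k=4$, they fail for every $\epsilon>0$ and $g\ne0$. The integrand is $U^{-N}$, where
$$U=\det\bigl(1-ig^2(\alpha+\alpha^\dagger+\sigma^\dagger\beta+\beta^\dagger\sigma)\bigr).$$
Set all entries of the fields to zero except the $(1,1)$ entries, and label their two real coordinates by superscripts. Then
$$U=1-2ig^2(\alpha^{(1)}+\sigma^{(1)}\beta^{(1)}+\sigma^{(2)}\beta^{(2)}).$$
On these contours, $\beta^{(1)}$ and $\beta^{(2)}$ can take the values $(1\mp i\epsilon\tanh1)/\sqrt2$, which are linearly independent over $\mathbb R$. The map $(\sigma^{(1)},\sigma^{(2)})\mapsto U$ is then an affine bijection $\mathbb R^2\to\mathbb C$. So $U$ has a zero on the contour at which it is a submersion, and $|U|^{-N}$ is not locally integrable for $N\ge2$. The source of the discrepancy is [1, Lemma 3], which bounds the resolvent of a non-normal matrix using only its spectrum.

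## 5. Supplement: proof of Theorem 2

In this section $C$ denotes varying constants that depend only on $k$.

**Orthogonal polynomials.** For $z\ge0$, let
$$\ell(f)=\int_{\mathbb R}f(y)\,|y|\,e^{-y^2-zy^{2k}}dy,\qquad\mu_j=\ell(y^{2j}).$$
Then $\mu_j/j!$ is the partition function of $V=\|T\|^{2k}$ on $\mathbb C^{j+1}$, so Section 2 applies to it. The squared singular values of a square complex Gaussian matrix have density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ie^{-x_i}$. This gives the classical Hankel formula [10]
$$Z=\det\Bigl(\frac{\mu_{i+j}}{i!\,j!}\Bigr)_{0\le i,j<N},$$
which continues to $S$.

The monic orthogonal polynomials of $\ell$ satisfy $yP_i=P_{i+1}+r_iP_{i-1}$ and $\ell(P_i^2)=\mu_0r_1\cdots r_i$. Put $\gamma_i=\lceil i/2\rceil$. Integration by parts, orthogonality and parity give
$$\ell\bigl((2y+2kzy^{2k-1})P_iP_{i-1}\bigr)=\ell(P_i'P_{i-1})+\ell(P_iP_{i-1}/y)=2\gamma_i\,\ell(P_{i-1}^2).$$
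This is Freud's equation
$$r_i=\frac{\gamma_i}{1+kz\,\Sigma_i(r)},\tag{11}$$
where $\Sigma_i$ is the coefficient of $P_i$ in $y^{2k-1}P_{i-1}$. By the recurrence, $\Sigma_i$ is a sum of at most $4^k$ products of $m$ numbers $r_l$ with $l\le i+m$.

**Approximate diagonalization.** Fix an integer $Q\ge N$. Iterate (11) $Q$ times, starting from $\gamma$, and call the result $\tilde r$. Each iteration gains a power of $z$, so $\tilde r_i-r_i=O(z^Q)$ as $z\downarrow0$.

Computing $\tilde r_i$ for $i\le2N$ involves only indices up to $(k+1)Q$. Put $\varrho=cQ^{-m}$, where $0<c\le c_k$ and $kc\,4^k(2k+2)^m\le\frac12$. For $|z|<\varrho$, induction shows that every iterate used is at most $2\gamma_i$ in modulus and that $|kz\Sigma_i|\le\frac12$. Hence, for $i\le2N$, $\tilde r_i$ is holomorphic on this disc, with $|\gamma_i/\tilde r_i-1|\le\frac12$.

Define monic polynomials $\tilde P_i$ by the recurrence with coefficients $\tilde r$. For $0\le i,j<N$, put
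$$G_{ij}=\frac{\ell(\tilde P_{2i}\tilde P_{2j})}{i!\,j!},\qquad\Delta_i=\mu_0\prod_{l=1}^{2i}\frac{\tilde r_l}{\gamma_l}.$$
Through the moments $\mu_j$, these functions continue to $\Omega=S\cap\{|z|<\varrho/2\}$. Monicity gives $\det G=Z$. Since $\gamma_1\cdots\gamma_{2i}=i!^2$, we have $G-\operatorname{diag}\Delta=O(z^Q)$ as $z\downarrow0$. So the Taylor coefficients of this difference vanish below order $Q$.

To bound the remainder, use the norm
$$\|f\|_*=\sum_{h=0}^Q\frac{(\varrho/4)^h}{h!}\sup_\Omega|f^{(h)}|,$$
which is submultiplicative by Leibniz's rule. Cauchy's estimate gives $\|\tilde r_l\|_*\le4\gamma_l$. For $j<2N$, (4) gives
$$\|\mu_j\|_*\le j!\,C^Qe^{C\varrho Q^k}\le j!\,C^Q .$$

The coefficient of $y^{2l}$ in $\tilde P_{2i}$ is, up to an overall sign, a sum of products of $i-l$ of the $\tilde r$'s. At $\tilde r=\gamma$, that sum is the Laguerre coefficient $\binom il i!/l!$. Its norm is therefore at most $4^i\binom il i!/l!$. Using $(l+l')!\le2^{l+l'}l!\,l'!$, we get $\|G_{ij}\|_*\le C^Q$. Also $\|\Delta_i\|_*\le C^Q$.

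Taylor's formula now bounds each entry of $G-\operatorname{diag}\Delta$ by $(C|z|/\varrho)^Q$. Part (b) with $n=1$ gives $|\mu_0-1|<\frac12$, so $|\Delta_i|\ge\frac12(2/3)^{2N}$. Thus, on $\Omega$,
$$G=(\operatorname{diag}\Delta)(1+\mathcal E),\qquad\|\mathcal E\|\le(C_*Q^m|z|)^Q,$$
for a constant $C_*\ge1/c$ depending only on $k$.

**Conclusion.** Put $\delta=1/(2C_*)$. For $z\in S$ with $Q^m|z|<\delta$, we have $\|\mathcal E\|\le\frac12$. So $Z\ne0$ and
$$F=\frac{\log\mu_0}{N}+\frac1{N^2}\sum_{i<N}\sum_{l=1}^{2i}\log\frac{\tilde r_l}{\gamma_l}+\frac1{N^2}\operatorname{Tr}\log(1+\mathcal E).\tag{12}$$
Each of the three terms has modulus at most $1$. Taking $Q=N$ shows that $F$ is analytic, with $|F|\le3$, on $S\cap\{|\lambda|<\delta\}$.

Now take $Q=Nq$, so that $Q^m|z|=q^m|\lambda|$. Suppose first that $q^m|\lambda|<\delta$. Each term of (12) then has order-$q$ remainder at most $(Cq^m|\lambda|)^q$:

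- the first, by part (b) with $n=1$;
- the second, by Cauchy's estimate on the disc $|z|<\varrho$;
- the third, because it is bounded by $2\|\mathcal E\|$ and so equals its own remainder.

Letting $\lambda\to0$ bounds the $q$-th Taylor coefficient of $F$ by $(Cq^m)^q$, for every $q$. Finally, if $|\lambda|<\delta\le q^m|\lambda|$, then
$$|R^qF|\le3+\sum_{1\le j<q}(Cq^m|\lambda|)^j\le(C'q^m|\lambda|)^q,$$
with $C'$ depending only on $k$. ∎

For general tensor interactions, we make no claim of uniformity in $N$ for the free energy.
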